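\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\nz}{\mathbb{N}}
\newcommand{\wz}{\mathbb{W}}
\newcommand{\ef}{\mathbb{F}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{The Bierbrauer--Kantor semifields and their nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short argument in two-dimensional linear algebra produces the three
families of semifields of Bierbrauer and Kantor and determines all of
their nuclei, in every characteristic.
\end{abstract}

\section{Introduction}

A finite {\em presemifield} is a finite abelian group with a biadditive
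product having no zero divisors; it is a {\em semifield} if the product has
an identity element. Products that differ only by additive bijections
applied to the two arguments and to the value are called {\em isotopic}.
The left, middle and right {\em nuclei} $\nz_l,\nz_m,\nz_r$ of a semifield
consist of the elements that satisfy the associative law whenever they
occupy the first, second or third position. Up to isomorphism these fields
depend only on the isotopy class.

Bierbrauer and Kantor \cite{BK} introduced three families of presemifields
and studied their nuclei. We give a simpler proof of their main theorem.
Section~\ref{construction} defines a product in terms of one semilinear map
$T$, and Section~\ref{basic} contains two preparatory lemmas. The three
families are obtained from this product in Section~\ref{families}, and the
nuclei are found in Section~\ref{nuclei}.

\medskip\noindent{\bf Notation.}
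Let $p$ be a prime, $1\le s<m$, $\s=p^s$ and
$L=\ef_{p^m}\subset F=\ef_{p^{2m}}$. The fixed fields of $\s$ and $\s^2$ in
$L$ are $K$ and $K_2$, and $r=[L:K]\ge2$ is the order of $\s$ on $L$. For
$x\in F$ put $\bar x=x^{p^m}$ and $\Tr(x)=x+\bar x$. Fix $\omega\in F^*$
with $\Tr(\omega)=0$, and let $U=\{\bar x/x\mid x\in F^*\}$, a cyclic group
of order $p^m+1$.

\medskip
Let $l,n,N\in L^*$ and $\mu\in F^*$. The algebra $A(p,m,s,l,\mu)$ is $F$,
identified with $L^2$ by means of any $L$-basis, with the product
\begin{equation}\label{Aproduct}
x\star y=\Big(\Tr\big(\omega\mu(\bar xy^\s+l\bar x^\s y)\big),\
\Tr(\omega xy)\Big).
\end{equation}
For $v\in L$, define a product on $L^2$ by
\begin{equation}\label{BCproduct}
\begin{split}
(a,b)\star(c,d)&=(h,\ ad+bc),\\
h&=ac^\s-nNbd^\s+nv(Nad^\s-bc^\s)\\
&\quad+l\big\{a^\s c-nNb^\s d+nv(a^\s d-Nb^\s c)\big\}.
\end{split}
\end{equation}
This is $B(p,m,s,l,n,N)$ if $v=1$, and $C(p,m,s,l,R)$ with $R=-nN$ if $v=0$.

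\begin{Theorem}\label{main}
Each of these algebras is a presemifield, of order $p^{2m}$, if and only if
$-l\notin L^{\s-1}$ and the appropriate condition below holds.
\begin{itemize}
\item[\rm(a)] For $A(p,m,s,l,\mu)$: $\bar\mu/\mu$ lies outside the subgroup
of $U$ of index $\gcd(p^m+1,\s+1)$.
\item[\rm(b)] For $B(p,m,s,l,n,N)$: $t^{\s+1}+(1-1/N)t+(1/n-1)/N\ne0$ for
all $t\in L$.
\item[\rm(c)] For $C(p,m,s,l,R)$: $R\notin L^{\s+1}$.
\end{itemize}
The associated semifield {\rm(\ref{isotope})} then has $\nz_l=\nz_r=K$, and
$\nz_m$ is a quadratic extension of $K$.
\end{Theorem}

In \cite[Theorem~1.1]{BK}, parts (b), (c) and the statements about nuclei
assume that $p$ is odd. The middle nucleus is described there case by case,
in one case only through bounds on its dimension. All of those descriptions
are recovered in Section~\ref{parameters}.

The existence proof below is the factorization argument of \cite{BK},
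carried out once for all three families. The simplification concerns the
nuclei. In \cite[Section~8]{BK} they are obtained by solving the associative
law in coordinates, using five implicitly defined functions, Albert's
theorem on the nuclei of twisted fields, and separate calculations when
$\s^2=1$ on $L$. Here $\nz_m$ turns out to be the centralizer of $T$, and the
upper bounds for all three nuclei come from a single textbook fact:
\begin{equation}\label{chev}
\begin{array}{l}
\mbox{\em a quadratic form over a finite field that vanishes}\\
\mbox{\em only at $0$ has dimension at most $2$}
\end{array}
\end{equation}
(see \cite[Ch.~I, \S2]{Serre}). Beyond this and linear algebra, we use only
the linear independence of distinct field automorphisms and the surjectivity
of norms of finite fields. The determination of the nuclei in
Theorem~\ref{main} involves no case distinctions.

These semifields have been studied by several authors. Marino and Polverino
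\cite[Theorem~4.1]{MP} computed the nuclei of the commutative
Budaghyan--Helleseth examples. The odd characteristic family was developed
further in \cite{Bi,Odd}. An analogous family in characteristic $2$ was shown
in \cite{Even} to have nuclei of the above orders; that paper records the
middle nucleus in odd characteristic as an open problem at the time.
Irreducible semilinear maps have been used to construct semifields since
\cite{JJ}. The work closest to our point of view is that of K\"olsch
\cite{Ko}, who obtains the present semifields from such maps in dimension
$2$, up to isotopy and Knuth operations, and thereby places them among
Sheekey's twisted cyclic semifields \cite{Sh}. That route rests on results of
\cite{Sh} about quotients of skew polynomial rings, none of which is needed
here. Our contribution is the argument of Section~\ref{nuclei}. We claim no
priority for the orders of the nuclei, and we have not made a line-by-line
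comparison with the treatment of nuclei in these other papers.

\section{A construction from a semilinear map}\label{construction}

\begin{Definition}
Let $V\cong L^2$ have a nonzero alternating $L$-bilinear form $[\ ,\ ]$. Let
$T\colon V\to V$ be additive, with $T(cx)=c^\s Tx$ for $c\in L$, and let
$l\in L^*$. Put
\begin{equation}\label{product}
x*y=\big([x,Ty]+l[y,Tx],\ [x,y]\big),
\end{equation}
and write $Q(x)=[x,Tx]$ and $P(c)=c^\s+lc$.
\end{Definition}

The product is $K$-bilinear, and
\begin{equation}\label{factor}
x*(cx)=\big(Q(x)P(c),\,0\big)\qquad(x\in V,\ c\in L).
\end{equation}

\begin{Proposition}\label{existence}
$(V,+,*)$ is a presemifield if and only if $-l\notin L^{\s-1}$ and
$Q(x)\ne0$ for all $x\ne0$.
\end{Proposition}

\begin{proof}
For nonzero $x,y$, the second coordinate of $x*y$ vanishes exactly when
$y=cx$ with $c\in L^*$. Now use (\ref{factor}), and note that $P(c)=0$ means
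$-l=c^{\s-1}$.
\end{proof}

In Sections~\ref{basic} and \ref{nuclei} we assume that these conditions
hold. Then the additive map $P$ permutes $L$, and no $1$-dimensional subspace
of $V$ is mapped into itself by $T$. In particular, $T$ is bijective.

\section{Basic considerations}\label{basic}

\subsection{Isotopes}

Fix $0\ne e\in V$. Following \cite[Section~3.2]{BK}, define $\gamma$ and
$\circ$ by
\begin{equation}\label{isotope}
\gamma(x)*e=e*x,\qquad e*(x\circ y)=\gamma(x)*y.
\end{equation}
Then $\gamma$ is a $K$-linear bijection fixing $e$, and $\circ$ is a
$K$-bilinear isotope of $*$ with identity element $e$. Hence $Ke$ lies in all
three nuclei of $(V,+,\circ)$. We identify $c\in L$ with $ce$ when speaking
of nuclei.

The description of nuclei by operators is standard (compare
\cite[Theorem~2.2]{MP}). We need it in the following form.

\begin{Lemma}\label{operators}
Below, $X,Y,Z$ denote additive maps, and the identities are required for all
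$x,y\in V$.
\begin{itemize}
\item[\rm(i)] If $k\in\nz_l$, then $\gamma(k)=Xe$ for a solution of
$Xx*y=Z(x*y)$.
\item[\rm(ii)] If $k\in\nz_r$, then $k=Ye$ for a solution of $x*Yy=Z(x*y)$.
\item[\rm(iii)] $k\in\nz_m$ if and only if $k=Ye$ for a solution of
$Xx*y=x*Yy$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (\ref{isotope}), in (i) we can take $X\gamma(x)=\gamma(k\circ x)$ and
$Z(e*z)=e*(k\circ z)$, and in (ii) we can take $Yy=y\circ k$ and
$Z(e*z)=e*(z\circ k)$.

With $X'=\gamma^{-1}X\gamma$, the identity in (iii) reads
$X'x\circ y=x\circ Yy$. If $k\in\nz_m$, it is solved by $X'x=x\circ k$ and
$Yy=k\circ y$. Conversely, given a solution, put $k=Ye$. Setting $y=e$ gives
$X'x=x\circ k$, and then setting $x=e$ gives $Yy=k\circ y$. Thus $k\in\nz_m$.
\end{proof}

\subsection{The centralizer of $T$}

Let $E$ be the $K$-algebra of all $L$-linear maps $V\to V$ commuting with
$T$. The next lemma belongs to the known theory of irreducible semilinear
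maps (see \cite{De,LS}); in dimension $2$ it can be proved in a few lines.

\begin{Lemma}\label{centralizer}
$E$ is a quadratic field extension of $K$, and the trace $\tr Y$ lies in $K$
for each $Y\in E$.
\end{Lemma}

\begin{proof}
In coordinates $Tx=Mx^\s$ with $M$ invertible, and $Y\in E$ means
$Y^\s=M^{-1}YM$. Hence $\tr Y$ and $\det Y$ lie in $K$. The kernel of $Y$ is
$T$-invariant, so $\det Y\ne0$ unless $Y=0$. By (\ref{chev}), applied to the
quadratic form $\det\colon E\to K$, we have $\dim_KE\le2$. In particular $E$
is commutative, and so is a field.

Suppose that $E=K$. Since $T^r\in E$, it is a scalar in $K^*$. Choose
$\lambda\in L$ whose norm to $K$ is the inverse of this scalar; then
$S=\lambda T$ satisfies $S^r=1$. As in the proof of Hilbert's Theorem~90,
the vector
$$\sum_{i=0}^{r-1}S^i(ce)=\sum_{i=0}^{r-1}c^{\s^i}S^ie$$
is fixed by $S$, and it is nonzero for some $c\in L$ by the independence of
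automorphisms. It spans a $T$-invariant $1$-space, a contradiction.
\end{proof}

\section{The semifields $A$, $B$ and $C$}\label{families}

In each family we find $[\ ,\ ]$ and $T$ such that
\begin{equation}\label{bar}
x\star y=\bar x*y,
\end{equation}
where $x\mapsto\bar x$ is an $L$-linear bijection fixing $e$. Then
Proposition~\ref{existence} applies to $\star$. Moreover, using $\star$ in
(\ref{isotope}) gives the same product $\circ$ as using $*$, since the bar is
absorbed into $\gamma$. Thus, for $B$ and $C$, our nuclei are the very sets
considered in \cite{BK}.

\medskip\noindent{\bf The $A$-family.}
Take $V=F$, $e=1$, $[x,y]=\Tr(\omega\bar xy)$ and $Ty=-\bar\mu\bar y^\s$. As
$\bar\omega=-\omega$, we have $[x,Ty]=\Tr(\omega\mu xy^\s)$, so
(\ref{Aproduct}) satisfies (\ref{bar}). Since
$\Tr(\omega u)=\omega(u-\bar u)$, a nonzero $x$ satisfies $Q(x)=0$ exactly
when $\bar\mu/\mu=(x/\bar x)^{\s+1}$. Such an $x$ exists if and only if
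$\bar\mu/\mu$ lies in $U^{\s+1}$, the subgroup of index $\gcd(p^m+1,\s+1)$.
This proves Theorem~\ref{main}(a).

\medskip\noindent{\bf The $B$- and $C$-families.}
Take $V=L^2$, $e=(1,0)$, $\overline{(a,b)}=(a,-b)$ and
$[(a,b),(c,d)]=ad-bc$. Regarding vectors as columns, let $Ty=My^\s$ with
\begin{equation}\label{matrix}
M=\begin{pmatrix}-nv&-nN\\ 1&nvN\end{pmatrix}.
\end{equation}
Then
$$[(a,b),T(c,d)]=ac^\s+nvNad^\s+nvbc^\s+nNbd^\s,$$
so (\ref{BCproduct}) satisfies (\ref{bar}). Since $Q(0,1)=nN\ne0$ and
$Q(cx)=c^{\s+1}Q(x)$, only vectors with first coordinate $1$ need to be
tested. We find
\begin{align*}
Q(1,-t-1)&=nN\big(t^{\s+1}+(1-1/N)t+(1/n-1)/N\big)&&\mbox{if }v=1,\\
Q(1,-t)&=1-Rt^{\s+1}&&\mbox{if }v=0.
\end{align*}
This proves Theorem~\ref{main}(b),(c).

\section{The nuclei}\label{nuclei}

We return to an arbitrary presemifield (\ref{product}).

\subsection{Left and right nuclei}

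The key observation is that the second coordinate of $x*y$ is singled out by
being linear in $y$.

\begin{Lemma}\label{linear}
Let $\zeta\colon L^2\to L$ be additive, and assume that $y\mapsto\zeta(x*y)$
is $L$-linear for every $x$. Then there is $\lambda\in L$ such that
$\zeta(x*y)=\lambda[x,y]$ for all $x,y$.
\end{Lemma}

\begin{proof}
Put $\varphi(u)=\zeta(u,0)$ and $g(x)=\zeta(x*x)$. By (\ref{factor}) and
linearity,
\begin{equation}\label{phi}
\varphi\big(Q(x)P(c)\big)=c\,g(x)\qquad(x\in V,\ c\in L).
\end{equation}
Suppose that $\varphi\ne0$, and let $x\ne0$. Since $c\mapsto Q(x)P(c)$
permutes $L$, (\ref{phi}) shows first that $g(x)\ne0$ and then that $\varphi$
is injective. With $\kappa=g(x)/g(e)$, it follows from (\ref{phi}) that
$$Q(x)P(c)=Q(e)P(\kappa c)\qquad\mbox{for all }c\in L.$$
As $\s\ne1$ on $L$ and $l\ne0$, the coefficients of $c^\s$ and $c$ give
$\kappa^\s=Q(x)/Q(e)=\kappa$. Thus $Q/Q(e)$ has all its values in $K$. It is
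therefore a quadratic form on the $K$-space $V$, of dimension $2r\ge4$, and it
vanishes only at $0$. This contradicts (\ref{chev}).

Hence $\varphi=0$, so that $\zeta(x*y)=\zeta(0,[x,y])$. Linearity in $y$ now
gives the assertion with $\lambda=\zeta(0,1)$.
\end{proof}

\begin{Theorem}\label{leftright}
$\nz_l=\nz_r=Ke$.
\end{Theorem}

\begin{proof}
Let $Xx*y=Z(x*y)$ for all $x,y$, and let $\zeta_1,\zeta_2$ be the coordinates
of $Z$. Since $\zeta_2(x*y)=[Xx,y]$ is linear in $y$, Lemma~\ref{linear} shows
that $X$ is multiplication by some $\lambda\in L$. Then
$\zeta(u,w)=\zeta_1(u,w)-\lambda u$ satisfies
$$\zeta(x*y)=l(\lambda^\s-\lambda)[y,Tx].$$
This is also linear in $y$, so by the same lemma it vanishes when $y=x$. As
$Q(e)\ne0$, we obtain $\lambda\in K$. By Lemma~\ref{operators}(i),
$\nz_l\subseteq\gamma^{-1}(Ke)=Ke$.

Interchanging $x$ and $y$ in (\ref{product}) replaces $l$ by $1/l$ and
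multiplies the two coordinates by $l$ and $-1$. So the same argument shows that
$x*Yy=Z(x*y)$ forces $Y$ to be a scalar in $K$, and $\nz_r\subseteq Ke$ by
Lemma~\ref{operators}(ii). The reverse inclusions were noted after
(\ref{isotope}).
\end{proof}

\subsection{Middle nucleus}

\begin{Theorem}\label{middle}
$\nz_m=\{Ye\mid Y\in E\}$, and this is a quadratic extension of $Ke$.
\end{Theorem}

\begin{proof}
We solve $Xx*y=x*Yy$. The second coordinate states that $[Xx,y]=[x,Yy]$. The
form is nondegenerate, and every $L$-linear $Y$ satisfies
$[Yx,y]+[x,Yy]=(\tr Y)[x,y]$. Hence this condition says exactly that $Y$ is
$L$-linear and $X=\tr Y-Y$. Given this, the first coordinate states that
$$[x,(YT-TY)y]=l\,[y,(XT-TX)x].$$
Replacing $y$ by $cy$ multiplies the left side by $c^\s$ and the right side by
$c$. So the identity holds if and only if both sides vanish, that is,
$X,Y\in E$. By Lemma~\ref{centralizer}, $Y\in E$ implies $\tr Y-Y\in E$.
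Therefore $\nz_m=Ee$ by Lemma~\ref{operators}(iii), and $|Ee|=|K|^2$ by
Lemma~\ref{centralizer}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The middle nucleus in terms of the parameters}\label{parameters}

It remains to match our answer with the statements of \cite[Section~8]{BK}
to which the main theorem of that paper refers. Those on $\nz_l$ and $\nz_r$
are Theorem~\ref{leftright}. The assertions, in various cases, that
$\dim_K\nz_m$ equals $2$, is at most $4$, or lies between $1$ and $3$, are
contained in Theorem~\ref{middle}. The others are collected in the corollary
below.

If $\Delta=n(nN^2-n^\s)\ne0$, define $D\colon L\to L$ by
\begin{align*}
\Delta\,D(t)={}&(n^\s-n^2N^2)\,t+(n^\s+n^2N^2-nN-n^{\s+1}N)\,t^\s\\
&+nN(n^\s-1)\,t^{\s^2},
\end{align*}
and let $\wz$ be the kernel of $t\mapsto t+t^\s+nD(t)+nND(t)^\s$. The
coefficients of $D$ are the $\alpha_0,\alpha_1,\alpha_2$ of \cite{BK}, and
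$\wz$ is the $K$-space so named there.

\begin{Corollary}
Let $p$ be odd, and consider a presemifield $B=B(p,m,s,l,n,N)$ or
$C=C(p,m,s,l,R)$.
\begin{itemize}
\item[\rm(i)] For $C$ put $\rho=R$, and for $B$ with $N=n^{\s-1}$ put
$\rho=1-1/n$. If $r$ is even, then $\rho\notin K^*L^{*\s+1}$ and $\nz_m=K_2$;
in particular, $\nz_m=L$ when $m=2s$. If $r$ is odd, then
$\rho\in K^*L^{*\s+1}$ and $\nz_m$ is a quadratic extension of $K_2$.
\item[\rm(ii)] For $B$ with $N\ne n^{\s-1}$, we have $\nz_m\cap L=K$.
\item[\rm(iii)] For $B$ with $N^2\ne n^{\s-1}$, we have $\dim_K\wz=1$, so that
$\dim_K\nz_m=1+\dim_K\wz$.
\end{itemize}
\end{Corollary}

\begin{proof}
The vectors $e$ and $Te=(-nv,1)$ form a basis. Write $T^2e=\xi e+\eta Te$.
Then $\xi\ne0$ since $Q(Te)\ne0$, and $\eta=nvN-(nv)^\s$ by (\ref{matrix}). An
element $Y\in E$ with $Ye=ce$ must satisfy $YTe=c^\s Te$. The linear map with
these two values commutes with $T$ if and only if $YT^2e=c^{\s^2}T^2e$, that
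is, $c\in K_2$ and $\eta(c^\s-c)=0$. By Theorem~\ref{middle}, $\nz_m\cap L$ is
therefore $K$ if $\eta\ne0$ and $K_2$ if $\eta=0$. This proves (ii).

In (i) we have $\eta=0$, so $K_2\subseteq\nz_m$. The claims about $\nz_m$
follow, because $[K_2:K]$ is $2$ or $1$ according as $r$ is even or odd. Here
$Q(a,b)$ equals $a^{\s+1}-\rho b^{\s+1}$ for $C$ and
$(a+nb)^{\s+1}-\rho(nb)^{\s+1}$ for $B$, so $\rho\ne0$ and
$\rho\notin L^{*\s+1}$. If $r$ is even, then $K^*\subseteq L^{*\s+1}$, since
$c\mapsto c^{\s+1}$ is the norm from $K_2$ to $K$. If $r$ is odd, then
$c^{\s+1}=1$ implies $c\in K_2=K$ and hence $c=\pm1$. Then $L^{*\s+1}$ is the
group of squares; as $K$ contains a non-square of $L$, we get
$K^*L^{*\s+1}=L^*$. This proves (i).

For (iii), note that the elements of $E$ of trace $0$ form a $1$-dimensional
$K$-space, since $\tr1=2\ne0$. For
$Y=\left(\begin{smallmatrix}c&u\\ d&-c\end{smallmatrix}\right)$ and $v=1$,
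three entries of $YM=MY^\s$ are
\begin{equation}\label{entries}
\begin{gathered}
c+c^\s+nd+nNd^\s=0,\\
u=n(c-c^\s)-nNd^\s,\qquad u^\s=nN(c^\s-c-d).
\end{gathered}
\end{equation}
The fourth, $Nu+u^\s=N(c+c^\s)$, follows from them. Given the first equation
in (\ref{entries}), the second reads $u=(1+n)c+(1-n)c^\s+nd$, and then $nN$
times the third reads
$$nN\big((1+n^\s)c^\s+(1-n^\s)c^{\s^2}\big)-n^\s(c+c^\s+nd)
=n^2N^2(c^\s-c-d).$$
This is $d=D(c)$; the same elimination occurs in \cite{BK}. The first equation
now states that $c\in\wz$. Hence $Y\mapsto c$ is a $K$-linear bijection from the
trace $0$ elements of $E$ onto $\wz$.
\end{proof}

\end{document}
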